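\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\journal{\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Nonlinear Rayleigh--Taylor Instability\\ for Nonhomogeneous Incompressible Viscous Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Jiang and Ni showed that a smooth hydrostatic density profile which increases with height somewhere is nonlinearly unstable for the nonhomogeneous incompressible Navier--Stokes equations in $\R^3$: the $L^2$-norm of the vertical velocity cannot be bounded by a constant multiple of any Sobolev norm of the initial perturbation. We give a short, self-contained proof of this theorem, with the same bound on the instability time. No growing mode is constructed, and the linearized problem is never solved. The initial data come from one test field on which a quadratic form is negative. The growth follows from one energy identity for the time integral of the velocity of the nonlinear solution. We also prove that the classical solution exists up to the instability time.
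\end{abstract}

\begin{keyword}
Nonhomogeneous Navier--Stokes equations, Rayleigh--Taylor instability, energy principle.
\MSC[2020] 35Q35\sep 76D03\sep 76E17
\end{keyword}
\end{frontmatter}

\section{Introduction}

The subject of this note is the Rayleigh--Taylor (RT) instability of a viscous fluid which fills the whole space and whose density varies smoothly with height.

The density $\rho$, velocity $\bu$ and pressure $p$ of such a fluid obey
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\bu\cdot\nabla\rho=0,\\[1mm]
\rho\bu_t+\rho\bu\cdot\nabla\bu+\nabla p=\mu\Delta\bu-g\rho e_3,\\[1mm]
\dv\bu=0
\end{array}\right.
\end{equation}
in $\R^3$, with constant viscosity $\mu>0$, constant gravity $g>0$ and $e_3=(0,0,1)$. Fix a smooth profile $\br=\br(x_3)$ with
\begin{equation}\label{profile}
\br'\in C_0^\infty(\R),\qquad \rho_*:=\inf_{\R}\br>0,\qquad \br'(x_3^0)>0\ \text{ for some }x_3^0\in\R .
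\end{equation}
The fluid at rest with density $\br$ and pressure $\bar p$, where $\bar p'=-g\br$, solves \eqref{NS}. In terms of $\varrho=\rho-\br$ and $q=p-\bar p$, the Cauchy problem becomes
\begin{equation}\label{P}
\left\{\begin{array}{l}
\varrho_t+\bu\cdot\nabla\varrho+\br'u_3=0,\\[1mm]
\rho\bu_t+\rho\bu\cdot\nabla\bu+\nabla q+g\varrho e_3=\mu\Delta\bu,\qquad \rho=\br+\varrho,\\[1mm]
\dv\bu=0,\qquad (\varrho,\bu)|_{t=0}=(\varrho_0,\bu_0).
\end{array}\right.
\end{equation}
By a \emph{classical solution} on $[0,T]$ we mean a solution with $\inf\rho>0$ and
\begin{equation}\label{class}
(\varrho,\bu)\in C([0,T];H^3\times H^4),\qquad \varrho_t,\ \bu_t,\ \nabla q\in C([0,T];H^2).
\end{equation}
Every term of \eqref{P} is then continuous, and $\bu$ vanishes at spatial infinity. We write $T^{\max}$ for the supremum of the times $T$ for which a classical solution exists.

The time scale of the instability is set by the maximal linear growth rate. For $\lambda,k>0$ and real $\psi\in H^2(\R)$, let
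\begin{align*}
Q_\lambda(k,\psi)=\int_\R\Big[&\lambda^2\br\,(k^2\psi^2+|\psi'|^2)\\
&+\lambda\mu\,(k^4\psi^2+2k^2|\psi'|^2+|\psi''|^2)-gk^2\br'\psi^2\Big]\dd x_3 ,
\end{align*}
and define
\begin{equation}\label{Lambda}
\Lambda=\sup\{\lambda>0\ |\ Q_\lambda(k,\psi)<0\text{ for some }k>0,\ \psi\in H^2(\R)\}.
\end{equation}
Taking $\psi\neq0$ supported in $\{\br'>0\}$ and $\lambda$ small shows that $\Lambda>0$. Comparing the first and last terms of $Q_\lambda$ gives $\Lambda^2\le g\|\br'/\br\|_{L^\infty}$.

The linear RT instability goes back to Rayleigh \cite{Ray}; see also \cite{Cha}. Hwang and Guo \cite{HG} proved nonlinear instability for inviscid flows in two dimensions. For problem \eqref{P}, Jiang, Jiang and Ni \cite[Theorem 1.1]{JJN} obtained the following theorem, of which we give a new proof.

\begin{thm}\label{main}
Assume \eqref{profile} and let $s\ge2$. There is a constant $i_*>0$, depending only on $s$, $\br$, $\mu$ and $g$, such that the following holds for each $i_0\in(0,i_*]$. Given $\delta>0$, $K>i_0/2$ and a function $F$ with $F(y)\le Ky$ on $[0,\infty)$, there are initial data
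\[
(\varrho_0,\bu_0)\in (H^\infty)^4,\qquad \dv\bu_0=0,\qquad \|(\varrho_0,\bu_0)\|_{H^s}<\delta,
\]
for which \eqref{P} has a unique classical solution, and
\begin{equation}\label{goal}
\|u_3(t_K)\|_{L^2}>F\big(\|(\varrho_0,\bu_0)\|_{H^s}\big)
\end{equation}
for some $t_K\in\big(0,\frac2\Lambda\ln\frac{2K}{i_0}\big]\subset(0,T^{\max})$.
\end{thm}

\begin{rem}
The condition $K>i_0/2$ says only that the time interval is not empty, so it is implicit in the statement in \cite{JJN}. The choice $i_0=i_*$ gives a constant $i_0(s)$ independent of $\delta$, $K$ and $F$. An arbitrary $K>0$ is covered by $i_0=\min\{i_*,K\}$.
\end{rem}

\begin{rem}
The number \eqref{Lambda} is the constant $\Lambda$ of \cite{JJN}. Let $m_k(\lambda)$ be the infimum of $Q_\lambda(k,\psi)$ under the constraint $\int_\R\br(k^2\psi^2+|\psi'|^2)\dd x_3=1$. After one integration by parts, the definition in \cite[Section 2]{JJN} reads $\Lambda=\sup_{k>0}\lambda(k)$, where $\lambda(k)$ is the positive zero of $m_k$. Since $m_k(\lambda)-\lambda^2$ is nondecreasing, $m_k(\lambda)<0$ holds exactly when $\lambda<\lambda(k)$, and the two definitions agree. Our proof uses only \eqref{Lambda}.
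\end{rem}

The proof has three steps. (i) In Section 2 we use \eqref{Lambda} to write down a divergence-free field $\bw$ of negative energy. An energy identity then shows that every approximate solution of the linearized equations issuing from $\bw$ grows exponentially. (ii) In Section 3 we show that data of size $\varepsilon$ yield a classical solution of size $O(\varepsilon)$ on any fixed time interval. (iii) In Section 4 we observe that $\varepsilon\bw+\int_0^t\bu\dd\tau$ solves the linearized equations up to $O(\varepsilon^2)$, and we apply step (i) to it.

The proof in \cite{JJN}, which builds on work of Guo and Tice \cite{GT1,GT2}, starts from exact growing modes. It solves a family of minimization problems, finds $\lambda(k)$ as a fixed point, proves regularity of the modes and continuity of $\lambda(k)$, and superposes the modes. It then reaches the nonlinear problem by contradiction, through a limit of rescaled solutions and a uniqueness theorem for the linearized equations. None of these steps is needed here. The existence of classical solutions is stated in \cite[Remark 4.1]{JJN} with the proof omitted; Section 3 supplies a proof.

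The device behind step (i) is old. Factoring out $e^{\lambda t}$ and using the energy of the resulting damped equation is the method of Barston's energy principle for linear dissipative systems \cite{Ba1,Ba2}, which has a nondissipative predecessor in \cite{LMP}. Related ways of deducing instability from a negative direction of the energy appear in \cite{VI,Sol}. Section 3 uses the standard Friedrichs approximation, see for example \cite{BCD}. Our contribution is to apply Barston's argument directly to the nonlinear solution, and to note that it detects the vertical velocity and gives the time bound of \cite{JJN}.

We close with some later results on viscous fluids with a smooth density profile. In bounded domains, Jiang and Jiang \cite{JJ} and Jiang \cite{J} proved instability in the sense of Hadamard, a stronger notion which we do not treat. They construct a growing mode by a variational argument in three dimensions. An energy identity of the type in Section 2 is used in \cite{J} to bound errors from above. Lafitte and Nguyen \cite{LN} studied the characteristic values of the linearized problem in $\R^3$. Li, Tan and Wang \cite{LTW} proved an analogue of Theorem \ref{main} for general potentials in bounded planar domains, again by means of a growing mode, linear uniqueness and a limiting argument.

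\textit{Notation.} Function spaces and integrals are over $\R^3$ unless indicated otherwise, and $H^\infty=\bigcap_m H^m$. The Leray projection onto divergence-free fields is denoted by $P$; its kernel consists of the gradients in $L^2$. The letter $C$ denotes constants depending only on $\br$, $\mu$ and $g$, while $C_T$ may also depend on $T$. We use freely the embedding $H^2\subset L^\infty$ and the product inequality $\|fh\|_{H^j}\le C\|f\|_{H^m}\|h\|_{H^j}$ for integers $2\le m\le4$ and $0\le j\le m$.

\section{A growth estimate for the linearized problem}

Fix $\lambda\in(0,\Lambda)$, and for $\bw\in H^1$ set
\[
\mathcal E(\bw)=\int\big(\lambda^2\br|\bw|^2+\lambda\mu|\nabla\bw|^2-g\br'w_3^2\big)\dd x .
\]

\subsection{Construction of a field of negative energy}

\begin{lem}\label{field}
There is a real field $\bw\in H^\infty$ with $\dv\bw=0$ and $\mathcal E(\bw)<0$.
\end{lem}

\begin{proof}
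The form $Q_\lambda$ is nondecreasing in $\lambda$ and continuous in $(k,\psi)$. By \eqref{Lambda} and density, there are therefore $\psi\in C_0^\infty(\R)$ and an open interval $I\subset(0,\infty)$ with $Q_\lambda(k,\psi)<0$ for all $k\in I$. Choose $a=a(x_1,x_2)\neq0$ whose unitary Fourier transform $\hat a$ is real, radial, smooth and compactly supported in $\{|\xi|\in I\}$. Then $a$ is a real Schwartz function, and
\[
\bw=\big(-\psi'\partial_1a,\ -\psi'\partial_2a,\ \psi\,\Delta a\big)
\]
is a divergence-free field in $H^\infty$. Its horizontal Fourier transform is $-\hat a\,(i\xi\psi',|\xi|^2\psi)$, so Plancherel's theorem gives
\[
\mathcal E(\bw)=\int_{\R^2}|\xi|^2|\hat a(\xi)|^2\,Q_\lambda(|\xi|,\psi)\dd\xi<0. \qedhere
\]
\end{proof}

\subsection{Exponential growth}

Put $\bu=\eta_t$ and $\varrho=-\br'\eta_3$, where $\eta$ is a displacement field. The linearization of \eqref{P} then becomes the case $f=0$ of
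\begin{equation}\label{L}
\br\,\eta_{tt}-\mu\Delta\eta_t-g\br'\eta_3e_3+\nabla q=f,\qquad \dv\eta=0 .
\end{equation}

\begin{lem}\label{growth}
Let $\eta\in C^2([0,T];H^2)$ satisfy \eqref{L} with $f,\nabla q\in C([0,T];L^2)$. If $\eta_t(0)=\lambda\eta(0)$, then
\[
g\|\br'\|_{L^\infty}\,e^{-2\lambda T}\|\eta_3(T)\|_{L^2}^2\ \ge\ -\mathcal E(\eta(0))-\frac1{4\lambda\rho_*}\int_0^T\|f\|_{L^2}^2\dd t .
\]
\end{lem}

\begin{proof}
The field $\zeta=e^{-\lambda t}\eta$ satisfies $\zeta(0)=\eta(0)$, $\zeta_t(0)=0$ and
\[
\br\,\zeta_{tt}+(2\lambda\br-\mu\Delta)\zeta_t+\big(\lambda^2\br\,\zeta-\lambda\mu\Delta\zeta-g\br'\zeta_3e_3\big)=e^{-\lambda t}(f-\nabla q).
\]
Multiply by $2\zeta_t$ and integrate. The pressure drops out because $\dv\zeta_t=0$, and we get
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\Big(\int\br|\zeta_t|^2\dd x+\mathcal E(\zeta)\Big)+\int\big(4\lambda\br|\zeta_t|^2+2\mu|\nabla\zeta_t|^2\big)\dd x\\
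=2e^{-\lambda t}\int f\cdot\zeta_t\dd x\le 4\lambda\rho_*\|\zeta_t\|_{L^2}^2+\frac{\|f\|_{L^2}^2}{4\lambda\rho_*}.
\end{multline*}
Hence $\mathcal E(\zeta(T))\le\mathcal E(\eta(0))+(4\lambda\rho_*)^{-1}\int_0^T\|f\|_{L^2}^2\dd t$. The lemma follows, since $\mathcal E(\zeta)\ge-g\|\br'\|_{L^\infty}\|\zeta_3\|_{L^2}^2$.
\end{proof}

\section{Energy estimates and solvability of the perturbed problem}

\begin{pro}\label{exist}
Problem \eqref{P} has at most one classical solution, with $q$ determined up to a function of time. For each $T>0$ there is $\delta_T>0$ with the following property. If $\dv\bu_0=0$ and $\|\varrho_0\|_{H^4}+\|\bu_0\|_{H^5}\le\delta_T$, then a classical solution exists on $[0,T]$, and
\begin{equation}\label{bound}
\sup_{[0,T]}\big(\|\varrho\|_{H^4}+\|\bu\|_{H^5}\big)+\|\bu_t\|_{L^2(0,T;H^4)}\le C_T\big(\|\varrho_0\|_{H^4}+\|\bu_0\|_{H^5}\big).
\end{equation}
\end{pro}

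The proof occupies this section. We work with Sobolev inner products in which multiplication by $\rho$ is coercive, so that the pressure never has to be estimated. For $\theta\in(0,1]$ let
\[
\langle f,h\rangle_j=\sum_{|\alpha|\le j}\theta^{2|\alpha|}\int\partial^\alpha f\cdot\partial^\alpha h\dd x,\qquad |f|_j^2=\langle f,f\rangle_j .
\]
All derivatives of $\br$ are bounded. For $|\alpha|\le j\le4$, Leibniz's rule therefore gives
\[
\theta^{|\alpha|}\|\partial^\alpha(\br f)-\br\,\partial^\alpha f\|_{L^2}\le C\theta|f|_j ,
\]
and so $\langle\br f,f\rangle_j\ge(\rho_*-C\theta)|f|_j^2$, with $C$ independent of $\theta$. Fix $\theta$ with $C\theta\le\rho_*/4$. The norm $|\cdot|_j$ is equivalent to that of $H^j$. By the product inequality, there is $r\in(0,1]$ such that
\begin{equation}\label{coer}
\langle(\br+\varrho)f,f\rangle_j\ge\frac{\rho_*}2|f|_j^2\qquad\text{whenever }|\varrho|_4\le r\text{ and }0\le j\le4 .
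\end{equation}
Our energy will be
\[
E=E(\varrho,\bu)=|\varrho|_4^2+|\bu|_4^2+\mu|\nabla\bu|_4^2 ,
\]
which is equivalent to $\|\varrho\|_{H^4}^2+\|\bu\|_{H^5}^2$.

\subsection{Estimates for approximate solutions}

Let $S_n$ be the Fourier cutoff to the ball of radius $n$, and let $P_n=S_nP$. These operators and $P$ are orthogonal projections for every $\langle\cdot,\cdot\rangle_j$. In the space $S_nL^2\times P_nL^2$, on which all Sobolev norms are equivalent, consider
\begin{equation}\label{app}
\begin{gathered}
\varrho_t=-S_n(\bu\cdot\nabla\varrho+\br'u_3),\qquad P_n(\rho\bu_t)=P_nh,\\
\text{where }\ \rho=\br+\varrho,\quad h=\mu\Delta\bu-\rho\bu\cdot\nabla\bu-g\varrho e_3,
\end{gathered}
\end{equation}
with initial data $S_n(\varrho_0,\bu_0)$. If $E<r^2$, then by \eqref{coer} and the Lax--Milgram lemma the map $f\mapsto P_n(\rho f)$ has an inverse on $P_nL^2$ of norm at most $2/\rho_*$. The map is affine in $\varrho$, so its inverse is Lipschitz in $\varrho$. Thus \eqref{app} is an ordinary differential equation whose vector field is bounded and Lipschitz on the ball $\{E<r^2\}$. A solution starting in this ball continues until it reaches the boundary.

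While $E<r^2$, pair the two equations in $\langle\cdot,\cdot\rangle_4$ with $\varrho$ and $\bu_t$, respectively. The projections drop out. For $|\alpha|\le4$, the term $\bu\cdot\nabla\partial^\alpha\varrho$ in the expansion of $\partial^\alpha(\bu\cdot\nabla\varrho)$ is orthogonal to $\partial^\alpha\varrho$, because $\dv\bu=0$. Each remaining term has one factor bounded in $H^2$ and the other bounded in $L^2$ by $CE^{1/2}$. Using also \eqref{coer} and $E\le1$, we obtain
\begin{gather*}
\frac{\mathrm d}{\mathrm dt}|\varrho|_4^2\le C|\bu|_5|\varrho|_4^2+C|\bu|_4|\varrho|_4\le CE,\\
\rho_*|\bu_t|_4^2+\mu\frac{\mathrm d}{\mathrm dt}|\nabla\bu|_4^2\le2\,|\rho\bu\cdot\nabla\bu+g\varrho e_3|_4\,|\bu_t|_4\le CE^{1/2}|\bu_t|_4 .
\end{gather*}
Add these to $\frac{\mathrm d}{\mathrm dt}|\bu|_4^2\le2E^{1/2}|\bu_t|_4$ and apply Young's inequality. This gives $E'+\frac{\rho_*}2|\bu_t|_4^2\le C_0E$, with $C_0$ independent of $n$, and so
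\begin{equation}\label{gron}
E(t)+\frac{\rho_*}2\int_0^t|\bu_t|_4^2\dd\tau\le e^{C_0t}E(\varrho_0,\bu_0).
\end{equation}
Choose $\delta_T$ so small that $e^{C_0T}E(\varrho_0,\bu_0)\le r^2/2$. Then the solution $(\varrho^n,\bu^n)$ of \eqref{app} exists on $[0,T]$ and satisfies \eqref{bound}, uniformly in $n$.

\subsection{Existence}

By \eqref{gron} and the first equation of \eqref{app}, the sequence $(\varrho^n,\bu^n)$ is bounded in
\[
L^\infty(0,T;H^4\times H^5)\cap H^1(0,T;H^3\times H^4).
\]
A subsequence converges weakly-star in this space to a limit $(\varrho,\bu)$. By the theorems of Rellich and Arzel\`a--Ascoli, the convergence is also locally uniform on $[0,T]\times\R^3$. Each nonlinear term in \eqref{app} is a product of uniformly bounded undifferentiated factors and one of $\nabla\varrho^n$, $\nabla\bu^n$, $\bu^n_t$. It therefore converges weakly in $L^2((0,T)\times\R^3)$ to the corresponding term for the limit. Since $S_n\to\mathrm{Id}$ and $P_n\to P$ strongly, the limit takes the initial data $(\varrho_0,\bu_0)$ and satisfies
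\[
\varrho_t+\bu\cdot\nabla\varrho+\br'u_3=0,\qquad P(\rho\bu_t)=Ph,\qquad \dv\bu=0 .
\]
It belongs to $C([0,T];H^3\times H^4)$. By weak lower semicontinuity it satisfies \eqref{bound}, and $|\varrho(t)|_4\le r$ for all $t$. In particular, \eqref{coer} with $j=0$ gives $\rho\ge\rho_*/2$.

It follows that $\varrho_t$ and $h$ lie in $C([0,T];H^2)$. The operator $f\mapsto P(\rho(t)f)$ on $PH^2$ is norm-continuous in $t$, and it is invertible by \eqref{coer} with $j=2$. Hence $\bu_t\in C([0,T];H^2)$. Finally, $h-\rho\bu_t\in C([0,T];H^2)$ is annihilated by $P$, so it is a gradient $\nabla q$. Thus $(\varrho,\bu,q)$ is a classical solution.

\subsection{Uniqueness}

Let $(\varrho,\bu,q)$ and $(\tilde\varrho,\tilde\bu,\tilde q)$ be classical solutions on $[0,T]$ with the same data. Put $\tilde\rho=\br+\tilde\varrho$, $\sigma=\tilde\varrho-\varrho$ and $\bv=\tilde\bu-\bu$. Then
\begin{gather*}
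\sigma_t+\tilde\bu\cdot\nabla\sigma=-\bv\cdot\nabla\rho,\\
\tilde\rho(\bv_t+\tilde\bu\cdot\nabla\bv)+\nabla(\tilde q-q)-\mu\Delta\bv=-\sigma(\bu_t+\bu\cdot\nabla\bu+ge_3)-\tilde\rho\,\bv\cdot\nabla\bu .
\end{gather*}
Multiply by $\sigma$ and $\bv$, respectively, integrate, and use $\tilde\rho_t+\tilde\bu\cdot\nabla\tilde\rho=0$. The functions $\nabla\rho$, $\bu$, $\bu_t$, $\nabla\bu$ and $1/\tilde\rho$ are bounded by \eqref{class} and the positivity of $\inf\tilde\rho$. Hence $Y=\int(\sigma^2+\tilde\rho|\bv|^2)\dd x$ satisfies $Y'\le MY$ for some constant $M$. As $Y(0)=0$, we get $\sigma=0$ and $\bv=0$, and then $\nabla\tilde q=\nabla q$. Proposition \ref{exist} is proved. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Growth of the nonlinear solution}

\begin{pro}\label{lower}
Let $0<\lambda<\Lambda$, let $\bw$ be the field of Lemma \ref{field}, and put
\[
c=\lambda\Big(\frac{|\mathcal E(\bw)|}{2g\|\br'\|_{L^\infty}}\Big)^{1/2},\qquad (\varrho_0,\bu_0)=\varepsilon\,(-\br'w_3,\ \lambda\bw).
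\]
For each $T>0$ and all sufficiently small $\varepsilon>0$, the classical solution of \eqref{P} with these data has $T^{\max}>T$ and satisfies
\[
\sup_{0<t\le T}\|u_3(t)\|_{L^2}\ge\frac{c\,\varepsilon\,e^{\lambda T}}{1+\lambda T}.
\]
\end{pro}

\begin{proof}
Here $C_T$ may also depend on $\lambda$ and $\bw$. For small $\varepsilon$, Proposition \ref{exist} gives a classical solution on $[0,T+1]$ for which the left side of \eqref{bound} is at most $C_T\varepsilon$. Define
\[
\eta(t)=\varepsilon\bw+\int_0^t\bu\dd\tau .
\]
Then $\eta\in C^2([0,T];H^2)$, $\dv\eta=0$ and $\eta_t(0)=\lambda\eta(0)$. Integrating the first equation of \eqref{P} in time gives
\[
\varrho=-\br'\eta_3-\int_0^t\bu\cdot\nabla\varrho\dd\tau .
\]
Inserting this into the gravity term of the momentum equation, we find that $\eta$ satisfies \eqref{L} with
\[
f=ge_3\int_0^t\bu\cdot\nabla\varrho\dd\tau-\varrho\bu_t-\rho\bu\cdot\nabla\bu .
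\]
Each term of $f$ is at least quadratic in the perturbation, so \eqref{bound} yields $\int_0^T\|f\|_{L^2}^2\dd t\le C_T\varepsilon^4$. By Lemma \ref{growth},
\[
g\|\br'\|_{L^\infty}e^{-2\lambda T}\|\eta_3(T)\|_{L^2}^2\ge\varepsilon^2|\mathcal E(\bw)|-C_T\varepsilon^4\ge\tfrac12\varepsilon^2|\mathcal E(\bw)|
\]
for small $\varepsilon$. That is, $\lambda\|\eta_3(T)\|_{L^2}\ge c\,\varepsilon e^{\lambda T}$. On the other hand, $\lambda\eta_3(T)=u_3(0)+\lambda\int_0^Tu_3\dd t$, and $u_3$ is continuous in $L^2$. Therefore
\[
\lambda\|\eta_3(T)\|_{L^2}\le(1+\lambda T)\sup_{0<t\le T}\|u_3(t)\|_{L^2}. \qedhere
\]
\end{proof}

\subsection{Choice of the constants}

Take $\lambda=3\Lambda/4$ in Proposition \ref{lower}, and set
\[
N=\|(-\br'w_3,\lambda\bw)\|_{H^s},\qquad i_*=\frac{c}{3N}.
\]
These numbers depend only on $s$, $\br$, $\mu$ and $g$. Let $i_0$, $\delta$, $K$ and $F$ be as in Theorem \ref{main}, and put $T=\frac2\Lambda\ln\frac{2K}{i_0}>0$. Choose $\varepsilon<\delta/N$ small enough for Proposition \ref{lower}. The data lie in $(H^\infty)^4$ and have $H^s$-norm $\varepsilon N<\delta$. The classical solution is unique, and $T^{\max}>T$. Since $1+\lambda T\le3e^{\lambda T/3}$ and $2\lambda/3=\Lambda/2$,
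\[
\sup_{0<t\le T}\|u_3(t)\|_{L^2}\ge\frac c3\,\varepsilon\,e^{\Lambda T/2}=i_*N\varepsilon\,\frac{2K}{i_0}\ge2K\varepsilon N>F(\varepsilon N).
\]
Hence \eqref{goal} holds for some $t_K\in(0,T]$, and Theorem \ref{main} is proved. \qed

\begin{rem}
The $H^s$-norm enters only through the number $N$. Any other norm which is finite on $(H^\infty)^4$ may replace it, such as the norm of $H^{s-1}\times H^s$ mentioned in \cite{JJN}. Taking $\lambda$ closer to $\Lambda$, one may also replace the factor $2/\Lambda$ in the time bound by any number larger than $1/\Lambda$, at the price of changing $i_*$.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, Heidelberg, 2011.

\bibitem{Ba1} E.M. Barston, Stability of dissipative systems, Comm. Pure Appl. Math. 22 (1969) 627--637.

\bibitem{Ba2} E.M. Barston, An energy principle for dissipative fluids, J. Fluid Mech. 42 (1970) 97--109.

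\bibitem{Cha} S. Chandrasekhar, Hydrodynamic and Hydromagnetic Stability, Clarendon Press, Oxford, 1961.

\bibitem{GT1} Y. Guo, I. Tice, Linear Rayleigh--Taylor instability for viscous, compressible fluids, SIAM J. Math. Anal. 42 (2010) 1688--1720.

\bibitem{GT2} Y. Guo, I. Tice, Compressible, inviscid Rayleigh--Taylor instability, Indiana Univ. Math. J. 60 (2011) 677--712.

\bibitem{HG} H.J. Hwang, Y. Guo, On the dynamical Rayleigh--Taylor instability, Arch. Ration. Mech. Anal. 167 (2003) 235--253.

\bibitem{J} F. Jiang, An improved result on Rayleigh--Taylor instability of nonhomogeneous incompressible viscous flows, Commun. Math. Sci. 14 (2016) 1269--1281.

\bibitem{JJ} F. Jiang, S. Jiang, On instability and stability of three-dimensional gravity driven viscous flows in a bounded domain, Adv. Math. 264 (2014) 831--863.

\bibitem{JJN} F. Jiang, S. Jiang, G. Ni, Nonlinear instability for nonhomogeneous incompressible viscous fluids, Sci. China Math. 56 (2013) 665--686. Statement numbers refer to arXiv:1205.2278.

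\bibitem{LN} O. Lafitte, T.-T. Nguyen, Spectral analysis of the incompressible viscous Rayleigh--Taylor system, Water Waves 4 (2022); arXiv:2011.14319.

\bibitem{LMP} G. Laval, C. Mercier, R. Pellat, Necessity of the energy principles for magnetostatic stability, Nucl. Fusion 5 (1965) 156--158.

\bibitem{LTW} L. Li, T. Tan, Q. Wang, On the stability and instability of non-homogeneous fluid in a bounded domain under the influence of a general potential, arXiv:2503.08014 (2025).

\bibitem{Ray} Lord Rayleigh, Investigation of the character of the equilibrium of an incompressible heavy fluid of variable density, Proc. London Math. Soc. 14 (1883) 170--177.

\bibitem{Sol} V.A. Solonnikov, On instability of axially symmetric equilibrium figures of rotating viscous incompressible liquid, J. Math. Sci. (N.Y.) 136 (2006) 3812--3825.

\bibitem{VI} V.A. Vladimirov, K.I. Ilin, Virial functionals in fluid dynamics, Mosc. Math. J. 3 (2003) 691--709.

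\end{thebibliography}
\end{document}
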